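\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{oprob}[thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\EZ}{E\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fix}{Fix}

\title{$\EZ$-boundaries, blow-ups along dendrites,\\ and the uniqueness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

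\begin{abstract}
The notion of an $\EZ$-boundary of a group generalises both Gromov boundaries and CAT(0) boundaries. Kandybo and Świątkowski asked which groups have only one $\EZ$-boundary up to homeomorphism. We answer this for virtually torsion-free one-ended groups with a locally connected boundary that is either $1$-dimensional or locally simply connected: the boundary is unique exactly when it is a circle or a $2$-sphere. If it is the Menger curve, the Sierpiński carpet or a sphere of dimension at least $3$, then the group has continuum many boundaries. The new boundaries come from an equivariant blow-up that requires no algebraic structure in the group.
\end{abstract}

\section{Introduction}

To study a group through the topology of its boundary, one has to know how far the group determines that topology. The Gromov boundary of a hyperbolic group is determined by the group, whereas a CAT(0) boundary need not be \cite{CK}. Both are instances of $\EZ$-boundaries, a notion due to Bestvina \cite{Be} and to Farrell and Lafont \cite{FL}.

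Kandybo and Świątkowski \cite{KS} proved that, for a non-elementary splitting of a group over finite subgroups, every $\EZ$-boundary is the dense amalgam of the limit sets of the factors. They then asked which groups have a unique $\EZ$-boundary up to homeomorphism \cite[Question 6.3]{KS}. Their theorem directs attention to one-ended groups. Among these, uniqueness is known for Poincar\'e duality groups of dimensions $2$ and $3$ \cite{Be}. It fails for certain hyperbolic groups \cite[Example 3.1]{Be}, and for the group of Croke and Kleiner. Further examples come from the suspension boundaries of semidirect products with $\ZZ$ \cite{GHP}.

These examples use splittings, flats or fibrations. They leave open the possibility that groups without such features, for instance hyperbolic groups with property (T), tend to have unique boundaries. We show that algebraic rigidity does not help. As soon as a group has one boundary with good local topology, uniqueness occurs only in the two cases found by Bestvina.

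We call a space \emph{locally simply connected} if each neighbourhood $U$ of each point contains a neighbourhood in which all loops are null-homotopic in $U$. Our main result is the following.

\begin{thma}
Let $\Gamma$ be a virtually torsion-free one-ended group with a locally connected $\EZ$-boundary $Z$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\dim Z=1$ or, more generally, each non-empty open subset of $Z$ contains a non-empty open set with totally disconnected frontier;
\item[(b)] $Z$ is locally simply connected.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(1)] all $\EZ$-boundaries of $\Gamma$ are homeomorphic;
\item[(2)] $Z$ is homeomorphic to $S^1$ or $S^2$;
\item[(3)] $\Gamma$ is virtually a Poincar\'e duality group of dimension $2$ or $3$.
\end{itemize}
\end{thma}

In the absence of local cut points we can count the boundaries.

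\begin{thmb}
Under the assumptions of Theorem A, suppose that $Z$ has no local cut points and is not homeomorphic to $S^2$. Then $\Gamma$ has continuum many pairwise non-homeomorphic $\EZ$-boundaries.
\end{thmb}

For two standard classes of groups this reads as follows.

\begin{corc}\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a virtually torsion-free one-ended hyperbolic group. Suppose that $\dim\partial\Gamma=1$, or that $\Gamma$ splits nontrivially over a quasiconvex virtually free subgroup. Then $\Gamma$ has a unique $\EZ$-boundary iff it is virtually a surface group. If $\partial\Gamma$ is the Menger curve or the Sierpiński carpet, then $\Gamma$ has continuum many $\EZ$-boundaries.
\item The fundamental group of a closed nonpositively curved Riemannian $n$-manifold has a unique $\EZ$-boundary if $n=2$ or $3$, and continuum many if $n\geqslant4$.
\end{enumerate}
\end{corc}

Part 1 applies to random groups at densities below $1/2$, whose boundaries are Menger curves \cite{DGP}. Our results do not settle the question for all groups. The remaining cases are described in Section \ref{sec:final}.

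The new boundaries are obtained by replacing the points of some orbits in $Z$ with finite trees. Blowing up an orbit is an idea of Denjoy, and it was applied to boundary actions on spheres by Bowden and Mann \cite{BoM}. Here the blown-up space must also compactify the original contractible space, as a Z-set and with the nullity condition. We obtain nullity by a slow reparametrisation, in the spirit of \cite{Ti,GMS,GHP}. The Z-set property comes from guiding the blow-up along dendrites in $Z$.

Section \ref{sec:prelim} collects preliminaries and ends with an outline of the proof. Section \ref{sec:blowup} constructs the blow-ups, for arbitrary groups with $\EZ$-structures. Section \ref{sec:dendrites} finds the dendrites to which we apply this construction. The results above are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

A \emph{compactum} is a compact metrisable space. We write $\Fr P$ for the frontier of a set $P$.

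\subsection{$\EZ$-structures}

\begin{df}\label{df:EZ}
An \emph{$\EZ$-structure} for a group $\Gamma$ is a pair $(\ol E,Z)$ such that:
\begin{enumerate}
\item $\ol E$ is a finite-dimensional compactum and an absolute retract;
\item $Z$ is a \emph{Z-set} in $\ol E$, i.e.\ it is closed and there is a homotopy $h_t\colon\ol E\to\ol E$ with $h_0=\mathrm{id}$ and $h_t(\ol E)\subseteq E:=\ol E\setminus Z$ for $t\in(0,1]$;
\item $\Gamma$ acts properly and cocompactly on $E$;
\item for each compact $K\subseteq E$ and each $\epsilon>0$, all but finitely many translates $\gamma K$ have diameter less than $\epsilon$ in a fixed metric $\rho$ on $\ol E$;
\item the action extends to an action on $\ol E$ by homeomorphisms.
\end{enumerate}
The space $Z$ is then an \emph{$\EZ$-boundary} of $\Gamma$.
\end{df}

This is the definition of \cite{FL}, with torsion allowed. The version in \cite{KS} has a weaker condition 1, so the boundaries we construct are also boundaries in that sense. An $\EZ$-structure for $\Gamma$ is one for each subgroup of finite index. If $\Gamma$ is one-ended, then $Z$ is connected \cite[Subsection 2.2]{KS}.

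We will use two published results.

\begin{fact}[{\cite[Proposition 2.1]{BM}}]\label{fact:BM}
Let $Y$ be a finite-dimensional compactum, and let $Z\subseteq Y$ be a closed set with empty interior such that $Y\setminus Z$ is an ANR. Suppose that each neighbourhood $U$ of each point of $Z$ contains a neighbourhood $V$ such that all maps $S^k\to V\setminus Z$, $k\geqslant0$, are null-homotopic in $U\setminus Z$. Then $Y$ is an ANR and $Z$ is a Z-set in $Y$.
\end{fact}

\begin{fact}[{\cite[Theorem 2.8 and Remark 2.9]{Be}}]\label{fact:PD}
Every $\EZ$-boundary of a Poincar\'e duality group of dimension $n\in\{2,3\}$ is homeomorphic to $S^{n-1}$.
\end{fact}

For $\gamma\in\Gamma$, let $\Fix(\gamma)$ be the set of points of $Z$ fixed by $\gamma$.

\begin{df}
A point $z\in Z$ is \emph{generic} if each $\gamma\in\Gamma$ which fixes $z$ also fixes pointwise some neighbourhood of $z$ in $Z$.
\end{df}

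\begin{lm}\label{lm:generic}
If $Z$ is non-empty and has no isolated points, then it contains uncountably many orbits of generic points.
\end{lm}

\begin{proof}
The non-generic points form the union of the frontiers in $Z$ of the closed sets $\Fix(\gamma)$. These frontiers are nowhere dense and $\Gamma$ is countable, so Baire's theorem applies.
\end{proof}

\subsection{Peano continua and dendrites}

A \emph{Peano continuum} is a connected, locally connected compactum. A \emph{dendrite} is a Peano continuum containing no simple closed curve. A point $z$ of a dendrite $D\neq\{z\}$ is an \emph{end point} if $D\setminus\{z\}$ is connected. A \emph{local cut point} of a Peano continuum is a point which disconnects some connected open set.

The following properties are standard; see \cite{Na}. Connected open subsets of a Peano continuum are arcwise connected. A Peano continuum is a finite union of arbitrarily small Peano continua, and a connected finite union of Peano continua is a Peano continuum. Hence each compact subset of a connected open set $O$ lies in a Peano continuum contained in $O$. Dendrites are absolute retracts, their subcontinua are dendrites, and they have countably many branch points. An inverse limit of finite trees with monotone surjective bonding maps is a dendrite.

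We also need three classical theorems. The first is Young's local form of the Kline sphere characterisation.

\begin{fact}[\cite{Yo}]\label{fact:Young}
Let $O$ be a connected, locally connected, locally compact metric space with more than one point and without local cut points. If every simple closed curve in $O$ separates $O$, then $O$ is a $2$-manifold.
\end{fact}

\begin{fact}[{$n$-arc theorem, see \cite{Wh}}]\label{fact:arcs}
If two points of a Peano continuum cannot be separated by fewer than $m$ points, then they are joined by $m$ arcs which are disjoint except at their ends.
\end{fact}

\begin{fact}[{Sierpiński, see \cite{Na}}]\label{fact:Sierp}
If a continuum is the union of countably many pairwise disjoint closed sets, then only one of them is non-empty.
\end{fact}

For $m\geqslant1$, the \emph{star} $A_m$ is the union of $m$ copies of $[0,1]$, called \emph{legs}, with their points $0$ identified to the \emph{centre}. The coordinate on a leg is the \emph{height}, and the point of height $1$ is the \emph{tip} of the leg.

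\subsection{Tame points}

We will distinguish boundaries by local connectedness, and by a form of local simple connectedness which makes no reference to paths. Fix a finite acyclic complex $L$ with $\pi_1L\neq1$, for example a spine of the punctured Poincar\'e homology sphere. We say that a map to $L$ \emph{lifts} if it lifts to the universal cover of $L$.

\begin{df}
A point $p$ of a compactum is \emph{$0$-tame} if it has arbitrarily small connected neighbourhoods. It is \emph{$1$-tame} if, in addition, each open neighbourhood $U$ of $p$ contains a neighbourhood $V$ such that $g|_V$ lifts for every map $g\colon U\to L$.
\end{df}

All points of a Peano continuum are $0$-tame. If the continuum is locally simply connected, they are $1$-tame by the lifting criterion.

\begin{lm}\label{lm:tame}
Let $\pi\colon\wh Z\to Z$ be a map of a compactum onto a Peano continuum, all of whose fibres are points or stars.
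\begin{enumerate}
\item Let $X\subseteq Z$ be compact and let $g\colon X\to L$. If $g\pi\colon\pi^{-1}(X)\to L$ lifts, then $g$ lifts.
\item If $\{p\}$ is a fibre of $\pi$, then $p$ is $0$-tame. If moreover $Z$ is locally simply connected, then $p$ is $1$-tame.
\end{enumerate}
\end{lm}

\begin{proof}
A lift of $g\pi$ is constant on the fibres of $\pi$, since they are connected. So it descends to $X$, which proves part 1.

The map $\pi$ is closed and has connected fibres, so preimages of connected open sets are connected. The preimages of the neighbourhoods of $\pi(p)$ form a neighbourhood basis at $p$. Hence $p$ is $0$-tame.

Now let $O$ be an open neighbourhood of $\pi(p)$, and let $O'\subseteq O$ be a connected open neighbourhood whose loops are null-homotopic in $O$. Consider a map $g\colon\pi^{-1}(O)\to L$. It lifts on each fibre, and therefore on a neighbourhood of that fibre. So $O$ is covered by open sets over which $g$ lifts. Over each component of the intersection of two such sets, the two lifts differ by a deck transformation. These deck transformations define a covering of $O$ whose local sections correspond to lifts of $g$. This covering has a section over $O'$, so $g$ lifts on $\pi^{-1}(O')$.
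\end{proof}

\subsection{An outline of the proof of Theorem A}

The main task is to find a second boundary when $Z$ is neither $S^1$ nor $S^2$. We take a generic point $z$ and a dendrite $D\subseteq Z$ with end point $z$. We construct a function $f\colon\ol E\setminus\{z\}\to[0,1]$ which equals $1$ on $D\setminus\{z\}$, vanishes outside a thin cusp around $D$, and varies very slowly on $E$. Adding $f$ and its translates as new coordinates replaces each point of $\Gamma z$ with an arc. The result is again an $\EZ$-structure, because the level sets of $f$ can be contracted in $E$ by sliding along $D$.

The level sets of $f$ in $Z$, however, can be complicated. We arrange that $D$ contains a sequence of totally disconnected compacta converging to $z$. Each of them either cuts off a small open set or links a small circle, as Antoine's necklace does. The interior points of the inserted arc are then not tame. Such a dendrite exists unless $Z$ is $S^1$ or $S^2$.

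\section{Blow-ups}\label{sec:blowup}

In this section $(\ol E,Z)$ is an $\EZ$-structure for an arbitrary group $\Gamma$.

\begin{df}
A \emph{blow-up datum} $(z;D_1,\dots,D_m;B)$ consists of a generic point $z\in Z$, dendrites $D_1,\dots,D_m\subseteq Z$ having $z$ as an end point, and a closed set $B\subseteq Z$, such that any two of the sets $D_1,\dots,D_m,B$ intersect exactly in $\{z\}$.
\end{df}

We fix such a datum throughout the next two subsections.

\subsection{Depth}

Both $\ol E$ and $D_i$ are absolute retracts. So there is a homotopy $R^i_t\colon\ol E\to\ol E$, stationary on $D_i$, from the identity to a retraction onto $D_i$. Let $K_0\subseteq K_1\subseteq\dots$ be compact sets whose interiors cover $E$. Let $\gamma_0,\gamma_1,\dots$ list the stabiliser of $z$, with repetitions allowed.

We choose numbers $\epsilon_k,t_k>0$, both strictly decreasing to $0$, by induction. Put $\epsilon_0=\diam\ol E$. Given $\epsilon_k$, choose $t_k\leqslant 2^{-k}$ so that $\rho(h_t(x),x)\leqslant\epsilon_k$ for all $x$ and all $t\leqslant t_k$. Then choose $\epsilon_{k+1}\leqslant\epsilon_k/2$ so small that, for all $x\in\ol E$:
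\begin{itemize}
\item[(e1)] $\rho(h_t(x),Z)\geqslant\epsilon_{k+1}$ for $t\in[t_k,1]$;
\item[(e2)] if $\rho(x,D_i)\leqslant\epsilon_{k+1}$, then $\rho(R^i_t(x),x)\leqslant\epsilon_k$ for all $t$;
\item[(e3)] if $x$ is within $\epsilon_{k+1}$ of two of the sets $D_1,\dots,D_m,B$, then $\rho(x,z)<\epsilon_k$;
\item[(e4)] if $\rho(x,Z)\leqslant\epsilon_{k+1}$ and $x\in\gamma K_k$, then $\diam\gamma K_k\leqslant\epsilon_k$;
\item[(e5)] if $j\leqslant k$ and $\rho(x,\Fix(\gamma_j))\leqslant\epsilon_{k+1}$, then $\rho(\gamma_jx,x)\leqslant\epsilon_k$.
\end{itemize}
Condition (e4) can be met by condition 4 of Definition \ref{df:EZ}. The others can be met by compactness and uniform continuity.

Let $\lambda\colon[0,\epsilon_0]\to[0,\infty]$ be a decreasing homeomorphism with $\lambda(\epsilon_k)=k$. For a non-empty closed set $Y\subseteq Z$, the \emph{depth} of $x\in\ol E$ with respect to $Y$ is
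$$d_Y(x)=\lambda(\rho(x,Y)).$$
Let $\tau\colon[0,\infty]\to[0,t_0]$ be a decreasing homeomorphism with $\tau(k)=t_k$, and put $H_\kappa=h_{\tau(\kappa)}$. Thus $H_\infty$ is the identity. The next lemma shows that $H_\kappa$ truncates all depths at $\kappa$, up to a bounded error.

\begin{lm}\label{lm:depth}
Let $Y\subseteq Z$ be closed and non-empty.
\begin{enumerate}
\item If $\rho(x,x')\leqslant\epsilon_k$, then $|\min(d_Y(x),k)-\min(d_Y(x'),k)|\leqslant2$.
\item If $\kappa<\infty$, then $|d_Y(H_\kappa(x))-\min(d_Y(x),\kappa)|\leqslant5$ for all $x\in\ol E$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $j=\lfloor\min(d_Y(x),k)\rfloor$. If $j\geqslant1$, then $\rho(x',Y)\leqslant2\epsilon_j\leqslant\epsilon_{j-1}$. So $d_Y(x')\geqslant j-1$, which also holds trivially for $j=0$. Part 1 follows by symmetry.

For part 2, put $k=\lfloor\kappa\rfloor$ and $x'=H_\kappa(x)$. Then $\rho(x,x')\leqslant\epsilon_k$, and (e1) gives $d_Y(x')\leqslant k+2$. Hence $d_Y(x')$ is within $2$ of $\min(d_Y(x'),k)$. By part 1 this is within $2$ of $\min(d_Y(x),k)$, which is within $1$ of $\min(d_Y(x),\kappa)$.
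\end{proof}

\subsection{Blowing up a point}

\begin{prop}\label{prop:f}
There is a continuous map $f\colon\ol E\setminus\{z\}\to A_m$ with the following properties.
\begin{itemize}
\item[(f1)] It sends $D_i\setminus\{z\}$ to the tip of the $i$th leg, and $B\setminus\{z\}$ to the centre.
\item[(f2)] If $K\subseteq E$ is compact and translates $\delta_nK$ converge to $z$, then $\diam f(\delta_nK)\to0$.
\item[(f3)] If $\gamma z=z$, then the distance between $f(\gamma x)$ and $f(x)$ tends to $0$ as $x\in E$ tends to $z$.
\item[(f4)] Each point of $A_m$ is the limit of a sequence $f(x_n)$ with $x_n\in E$ and $x_n\to z$.
\item[(f5)] Let $a\in A_m$. For any neighbourhoods $U$ of $z$ and $I$ of $a$, there are neighbourhoods $U'$ of $z$ and $I'$ of $a$ such that every non-empty compact subset of $E\cap U'\cap f^{-1}(I')$ is contractible in $E\cap U\cap f^{-1}(I)$.
\end{itemize}
\end{prop}

\begin{proof}
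Write $a_i=d_{D_i}$ and $b=d_{\{z\}}$. Then $a_i\geqslant b$, and $b(x)\to\infty$ exactly when $x\to z$. On $\ol E\setminus\{z\}$, where $b$ is finite, define continuous functions
$$q_i=\frac{a_i}{b+1}\in[0,\infty],\qquad u_i=\max\bigl(0,\min(1,q_i-2)\bigr).$$
Suppose that $u_i(x)>0$, and put $k=\lceil b(x)\rceil$. Then $a_i(x)>2b(x)+2\geqslant k+1$. So $\rho(x,D_i)\leqslant\epsilon_{k+1}$, while $\rho(x,z)\geqslant\epsilon_k$. By (e3), this happens for at most one $i$, and for none if $x\in B$.

Let $f(x)$ be the point at height $u_i(x)$ on the $i$th leg if $u_i(x)>0$, and the centre if all $u_i(x)$ vanish. Then $f$ is continuous and satisfies (f1).

We will repeatedly use the following consequence of the formula for $u_i$:
\begin{itemize}
\item[$(*)$] changing the values of $a_i$ and $b$ by bounded amounts changes $u_i$ by an amount which tends to $0$ as $b\to\infty$, uniformly in $a_i$.
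\end{itemize}

\emph{Verification of (f2) and (f3).} Consider points $x,x'\in E$ close to $z$ which either lie in one translate of $K$ or satisfy $x'=\gamma x$. In the second case $\rho(x,\Fix(\gamma))=\rho(x,Z)$, because $z$ is generic. By (e4) or (e5), there is $k_0$, depending only on $K$ or $\gamma$, such that for $k\geqslant k_0$
$$\rho(x,Z)\leqslant\epsilon_{k+1}\quad\Longrightarrow\quad\rho(x,x')\leqslant\epsilon_k.$$
Let $Y$ be $D_i$ or $\{z\}$, and take $k=\lfloor d_Y(x)\rfloor-1$. Then $k\geqslant k_0$ for $x$ close to $z$, and Lemma \ref{lm:depth}.1 gives $d_Y(x')\geqslant d_Y(x)-4$. The same holds with $x$ and $x'$ exchanged, using $\gamma^{-1}$ in place of $\gamma$. Both properties now follow from $(*)$.

\medskip
\emph{Verification of (f4).} Fix $i$ and $s\in(0,1]$. Let $\sigma\in[s,\infty]$ and $\kappa=(2+\sigma)(b(x)+1)$. By Lemma \ref{lm:depth}.2 and $(*)$,
\begin{equation}\label{eq:push}
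|b(H_\kappa(x))-b(x)|\leqslant5,\qquad u_i(H_\kappa(x))=\min(u_i(x),\sigma)+o(1),
\end{equation}
where $o(1)\to0$ as $x\to z$, uniformly in $\sigma$. Let $\Pi\colon\ol E\setminus\{z\}\to E$ be the continuous map $x\mapsto H_\kappa(x)$ obtained for $\sigma=s$. If $x\in D_i\setminus\{z\}$ tends to $z$, then $\Pi(x)\to z$ and $u_i(\Pi(x))\to s$. This proves (f4) for all points other than the centre. The centre is a limit of such points.

\medskip
\emph{Verification of (f5) away from the centre.} It suffices to contract compact subsets of $E$ inside an open set $W\subseteq\ol E$ contained in $U\cap f^{-1}(I)$. Indeed, $h_t$ with small $t>0$ then pushes the contraction into $E\cap W$.

Let $a$ have height $s>0$ on the $i$th leg. Choose $n$ and $\eta\in(0,s)$ so that
$$W=\{x\neq z: b(x)>n,\ |u_i(x)-s|<\eta\}\subseteq U\cap f^{-1}(I).$$
Let $Q\subseteq E$ be a non-empty compact set on which $b>N$ and $|u_i-s|<\eta/2$. We show that $Q$ contracts in $W$ once $N$ is large, with a bound on $N$ independent of $Q$.

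Letting $\sigma$ decrease from $\infty$ to $s$ in \eqref{eq:push} gives a homotopy in $W$ from the inclusion of $Q$ to $\Pi|_Q$. Again by \eqref{eq:push}, for a large $M$ the map $\Pi$ sends
$$\Omega=\{x\neq z: b(x)>M,\ u_i(x)>s-3\eta/4\}$$
into $W$. So it is enough to contract $Q$ in $\Omega$.

For $x\in Q$ put $k=\lfloor a_i(x)\rfloor-1$. Since $u_i(x)>0$, we have $k>2b(x)$, so $k>b(x)+2$ for large $N$. By (e2) and Lemma \ref{lm:depth}.1,
$$a_i(R^i_t(x))\geqslant a_i(x)-4,\qquad |b(R^i_t(x))-b(x)|\leqslant2.$$
By $(*)$, for large $N$ the homotopy $R^i_t$ moves $Q$ inside $\Omega$ to a compact set $Q'\subseteq D_i\setminus\{z\}$ on which $b\geqslant N-2$.

Since $D_i$ is locally connected, for large $N$ the set $Q'$ lies in a subdendrite $D'\ni z$ of $D_i$ on which $b>M$. As $z$ is an end point of $D_i$, the set $D'\setminus\{z\}$ is connected. So $Q'$ lies in a dendrite contained in $D'\setminus\{z\}\subseteq\Omega$, and it contracts there.

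\medskip
\emph{Verification of (f5) at the centre.} Now we may take
$$W=\{x\neq z: b(x)>n,\ u_i(x)<\eta\text{ for all }i\}.$$
Fix a large $M$. Choose $N\geqslant M$ so that the ball $\{b\geqslant N\}$ about $z$ contracts in the ball $\{b\geqslant M\}$. Let $Q\subseteq E$ be a non-empty compact set on which $b>N$ and all $u_i<\eta/2$. For $x\in Q$ and $\kappa\geqslant M$ we have
$$\min(b(x),\kappa)\geqslant M,\qquad
\frac{\min(a_i(x),\kappa)}{\min(b(x),\kappa)+1}\leqslant\max(1,q_i(x)).$$
By Lemma \ref{lm:depth}.2 and $(*)$, the maps $H_\kappa$, $\kappa\in[M,\infty]$, therefore send $Q$ into $W$, provided $M$ is large.

If $b(y)\geqslant M$, then both $a_i$ and $b$ are within $5$ of $M$ at the point $H_M(y)$. For large $M$ all $u_i$ vanish at this point, and it lies in $W$. So composing $H_M$ with the contraction of the smaller ball contracts $H_M|_Q$ in $W$.
\end{proof}

\subsection{Blowing up orbits}

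\begin{thm}\label{thm:blowup}
Consider a finite or countable family of blow-up data whose points $z_j$ lie in distinct orbits. Let $f_j\colon\ol E\setminus\{z_j\}\to A_{m_j}$ be the maps given by Proposition \ref{prop:f}. Then there are an $\EZ$-structure $(\wh E,\wh Z)$ for $\Gamma$ and an equivariant surjection $\pi\colon\wh E\to\ol E$, with $\wh Z=\pi^{-1}(Z)$, such that:
\begin{enumerate}
\item the fibres of $\pi$ outside the orbits $\Gamma z_j$ are single points;
\item $f_j\pi$ extends to a continuous map $\wh f_j\colon\wh E\to A_{m_j}$, which restricts to a homeomorphism $\pi^{-1}(z_j)\to A_{m_j}$;
\item a neighbourhood basis at $p\in\pi^{-1}(z_j)$ is formed by the sets $\pi^{-1}(U)\cap\wh f_j^{-1}(I)$, where $U$ and $I$ are neighbourhoods of $z_j$ and $\wh f_j(p)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $y\in\Gamma z_j$ choose $\delta_y\in\Gamma$ with $\delta_yz_j=y$, taking $\delta_{z_j}=1$. Put $A_y=A_{m_j}$ and $f_y=f_j\delta_y^{-1}\colon\ol E\setminus\{y\}\to A_y$. Embed $E$ by
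$$x\mapsto\bigl(x,(f_y(x))_y\bigr)\in\ol E\times\prod_yA_y.$$
The product is countable, so it is a compactum. Let $\wh E$ be the closure of the image, and let $\pi$ and $\wh f_y$ be the coordinate projections.

If $\pi(p)\neq y$, then $\wh f_y(p)=f_y(\pi(p))$ by continuity. This gives part 1, and shows that $\pi^{-1}(E)=E$ is open and dense in $\wh E$. It also shows that, near the fibre over $y$, all coordinates other than $\wh f_y$ are continuous functions of $\pi$. This gives part 3 and the injectivity of $\wh f_y$ on that fibre. Surjectivity is (f4), so part 2 holds too.

\emph{The action extends.} Let $\gamma\in\Gamma$ and $y\in\Gamma z_j$, and put $y'=\gamma^{-1}y$. Then
$$f_y\gamma=f_j\,\beta\,\delta_{y'}^{-1},\qquad\text{where }\beta=\delta_y^{-1}\gamma\delta_{y'}\text{ fixes }z_j.$$
The map $f_y\gamma$ is continuous on $\ol E\setminus\{y'\}$. By (f3), its distance from $f_{y'}$ tends to $0$ as $x\in E$ tends to $y'$. Hence $f_y\gamma|_E$ has a limit at each point of $\wh E$, and so it extends continuously. Thus $\gamma$ extends continuously to $\wh E$. Since $E$ is dense, these extensions form an action, and $\pi$ is equivariant.

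\emph{Translates are null.} Let $K\subseteq E$ be compact and let $\delta_n\in\Gamma$ be distinct. After passing to a subsequence, the sets $\delta_nK$ converge in $\ol E$ to a point $w\in Z$. For each $y$ we have $\diam f_y(\delta_nK)\to0$: by continuity if $y\neq w$, and by (f2) if $y=w$. So the diameters of $\delta_nK$ in the product tend to $0$.

\emph{The boundary is a Z-set.} The fibres of $\pi$ have dimension at most $1$. By Hurewicz's theorem on dimension-lowering maps, $\dim\wh E\leqslant\dim\ol E+1$. The open subset $E$ of $\ol E$ is an ANR. We check the local condition of Fact \ref{fact:BM}.

At a one-point fibre, the preimages of neighbourhoods in $\ol E$ form a neighbourhood basis. The condition holds there because $\ol E$ is locally contractible and contractions can be pushed into $E$ by $h_t$. At the points over $z_j$ it holds by part 3 and (f5), and at the remaining points by equivariance.

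Therefore $\wh E$ is an ANR and $\wh Z$ is a Z-set. Finally $\wh E\simeq E\simeq\ol E$ is contractible, so it is an absolute retract.
\end{proof}

\section{Dendrites in $Z$}\label{sec:dendrites}

In this section $\Gamma$ and $Z$ satisfy the assumptions of Theorem A.

\subsection{The two exceptional boundaries}

Let $\Gamma_0<\Gamma$ be a torsion-free subgroup of finite index. Then $E/\Gamma_0$ is a compact aspherical ANR. So $\Gamma_0$ is of type FP, and $H^*_c(E;R)=H^*(\Gamma_0;R\Gamma_0)$ for $R=\ZZ$ or $\ZZ/p$. For each such $R$ these groups do not all vanish, since otherwise the dual of a finite projective resolution of $R$, and hence the resolution itself, would be contractible. As $H^{k+1}_c(E;R)$ is the reduced \v Cech cohomology of $Z$ in degree $k$, the Peano continuum $Z$ has more than one point.

The proof of the next lemma uses Bestvina's idea \cite{Be} of translating cohomology classes into a small open set.

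\begin{lm}\label{lm:exceptional}
Suppose that some non-empty open subset of $Z$ is contained in a dendrite, or is a $2$-manifold. Then $\Gamma_0$ is a Poincar\'e duality group of dimension $2$ or $3$, respectively, and $Z$ is homeomorphic to $S^1$ or $S^2$.
\end{lm}

\begin{proof}
In the first case put $d=1$. Choose an arc in the given open set, and an interior point of this arc which is not a branch point of the dendrite. This point has a small open neighbourhood $O$ in $Z$ whose closure is a dendrite and whose frontier consists of two points. In the second case put $d=2$, and let $O\subseteq Z$ be an open disc. In both cases $H^k_c(O;R)$ is $R$ for $k=d$ and vanishes otherwise.

Write $O=U\cap Z$ with $U$ open in $\ol E$, and let $y\in O$. Take a continuous $\theta\colon\ol E\to[0,1]$ which vanishes outside $U$ and is positive at $y$. The map $x\mapsto h_{\theta(x)}(x)$ is homotopic to the identity relative to $\ol E\setminus U$, and its image misses an open neighbourhood $V\subseteq U$ of $y$. Hence $H^*_c(V;R)\to H^*_c(U;R)$ is zero. Consider the exact sequence
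$$H^k_c(O;R)\to H^{k+1}_c(U\cap E;R)\to H^{k+1}_c(U;R).$$
It shows that each class in $H^{k+1}_c(E;R)$ supported in $V\cap E$ comes from $H^k_c(O;R)$.

By cocompactness and nullity, every compact subset of $E$ has a translate in $V$. So each finitely generated subgroup of $H^{k+1}_c(E;R)$ has a translate in the image of $H^k_c(O;R)$. It follows that $H^k(\Gamma_0;R\Gamma_0)=0$ for $k\neq d+1$, and that $M=H^{d+1}(\Gamma_0;\ZZ\Gamma_0)$ is locally cyclic.

The coefficient sequence for $\ZZ\to\ZZ\to\ZZ/p$ now shows that $M$ has no $p$-torsion and that $M/pM\neq0$, for each prime $p$. So $M$ is a subgroup of $\mathbb Q$ divisible by no prime, and its only automorphisms are $\pm1$. As the top cohomology of a group of type FP, it is a finitely generated $\ZZ\Gamma_0$-module. Hence $M\cong\ZZ$, and $\Gamma_0$ is a Poincar\'e duality group of dimension $d+1$ \cite[Section VIII.10]{Br}. The last assertion is Fact \ref{fact:PD}.
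\end{proof}

\begin{lm}\label{lm:alternative}
Suppose that $Z$ is not homeomorphic to $S^2$, and let $O\subseteq Z$ be non-empty, open and connected. Then at least one of the following holds:
\begin{itemize}
\item[(i)] there is a non-empty open set $P$ with $\ol P\subseteq O$ and $\Fr P$ totally disconnected;
\item[(ii)] there is a simple closed curve $\ell\subseteq O$ such that $O\setminus\ell$ is connected.
\end{itemize}
Under assumption (a) of Theorem A, (i) always holds.
\end{lm}

\begin{proof}
For the last statement, apply (a) to a non-empty open set with closure in $O$. From now on assume (b).

Suppose first that some non-empty connected open set $O'\subseteq O$ has no local cut points. By Lemma \ref{lm:exceptional} it is not a $2$-manifold. So Fact \ref{fact:Young} gives a simple closed curve $\ell\subseteq O'$ with $O'\setminus\ell$ connected. Each component of $O\setminus\ell$ accumulates on $\ell$, and therefore meets $O'\setminus\ell$. Thus (ii) holds.

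Suppose now that local cut points are dense in $O$. Choose a non-empty connected open set $O'\subseteq O$ whose loops are null-homotopic in $Z$.

\medskip\noindent
{\bf Claim.} {\it Each local cut point $p\in O'$ disconnects $O'$.}

\medskip
Let $N\subseteq O'$ be a connected open neighbourhood of $p$ with $N\setminus\{p\}=N_1\sqcup N_2$, where $N_1,N_2$ are open and non-empty. If $O'\setminus\{p\}$ were connected, it would contain a path $c$ from $N_1$ to $N_2$. Complete $c$ to a loop by an arc to $p$ in $N_2\cup\{p\}$ and an arc from $p$ in $N_1\cup\{p\}$. Choose $r>0$ so that the closed $r$-ball about $p$ in $Z$ lies in $N$ and misses $c$. Define a continuous map $Z\to\mathbb R/\ZZ$ by $\min(1,\rho(x,p)/r)$ on $N_1$ and by $0$ elsewhere. It has degree $\pm1$ on our loop, which contradicts the choice of $O'$ and proves the claim.

Take non-empty open sets with $\ol{V'}\subseteq V\subseteq\ol V\subseteq O'$. Cover $\Fr V$ by finitely many, say $n$, connected open subsets of $O'\setminus\ol{V'}$. Let $F\subseteq V'$ consist of $n+1$ local cut points. A point which disconnects $O'$ disconnects each of its connected open neighbourhoods in $O'$. So, removing the points of $F$ one at a time, we see that $O'\setminus F$ has more than $n$ components. At most $n$ of them meet $\Fr V$, and all of them meet $V'$. Hence some component $P$ lies in $V$. Its frontier is contained in $F$, so (i) holds.
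\end{proof}

\subsection{Totally disconnected subsets}

The following two lemmas are known, and we include short proofs. The first goes back to Gehman and Zippin; see \cite{Zi}. The second is a special case of Dranishnikov's generalisation of the Eilenberg--Borsuk theorem \cite{Dr}.

\begin{lm}\label{lm:dendrite}
Let $O\subseteq Z$ be open and connected, and let $C\subseteq O$ be non-empty, compact and totally disconnected. Then $C$ lies in a dendrite contained in $O$.
\end{lm}

\begin{proof}
We construct continua $O\supseteq X_0\supseteq X_1\supseteq\dots$. Each $X_n$ is a finite union of disjoint Peano continua, called \emph{beads}, and of arcs whose interiors miss the beads and the other arcs. The beads cover $C$, and collapsing each bead to a point turns $X_n$ into a finite tree $T_n$. For $n\geqslant1$ the beads have diameter less than $1/n$. Let $X_0$ be a single bead containing $C$.

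Let $P$ be a bead of $X_{n-1}$. Let $Y$ be the union of $C\cap P$ with the set of ends of arcs lying in $P$. This compactum is totally disconnected, so it splits into finitely many disjoint closed sets of small diameter. Cover $Y$ by finitely many much smaller Peano continua in $P$, each meeting $Y$. The components of their union are the new beads in $P$.

Join these beads one at a time by arcs in $P$, each meeting the part already joined only at its first point, and the remaining beads only at its last point. Subdivide earlier arcs where necessary. Replacing every $P$ by the resulting subset gives $X_n$.

The inclusions induce monotone surjections $T_n\to T_{n-1}$. The natural map from $\bigcap X_n$ to the inverse limit of the trees $T_n$ is injective because the beads shrink, and surjective by compactness. So $\bigcap X_n$ is a dendrite containing $C$.
\end{proof}

\begin{lm}\label{lm:link}
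Let $O\subseteq Z$ be open and let $\ell\subseteq O$ be a simple closed curve. Then there are a totally disconnected compactum $C\subseteq O\setminus\ell$ and a map $g\colon Z\setminus C\to L$ such that $g|_\ell$ is not null-homotopic.
\end{lm}

\begin{proof}
Map $\ell$ to an essential loop in $L$ and $Z\setminus O$ to a point, and extend this map to a neighbourhood. We obtain a compact set $N_0\subseteq O\setminus\ell$ and a map $g_0\colon Z\setminus\Int N_0\to L$ which is essential on $\ell$. Let $(F_j,F_j')_{j\geqslant0}$ be pairs of disjoint closed subsets of $Z$ such that, for any two distinct points, some $F_j$ contains the first and $F'_j$ contains the second.

The suspension $SL$, viewed as a quotient of $L\times[0,1]$, is acyclic and simply connected. It is therefore a contractible polyhedron, and so an absolute retract.

Suppose that $N_j$ and $g_j\colon Z\setminus\Int N_j\to L$ are given. Choose a continuous $\theta\colon Z\to[0,1]$ equal to $0$ on $F_j$ and to $1$ on $F_j'$. Consider the map to $SL$ which is $[g_j,\theta]$ on $Z\setminus\Int N_j$ and sends $F_j$ and $F'_j$ to the corresponding poles. Extend it to $G\colon Z\to SL$, and let $\theta'$ be the $[0,1]$-coordinate of $G$. Put
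$$N_{j+1}=\{x\in N_j:\theta'(x)\notin(1/3,2/3)\}.$$
The set $Z\setminus\Int N_{j+1}$ is covered by the two closed sets $Z\setminus\Int N_j$ and $\{1/3\leqslant\theta'\leqslant2/3\}$. Define $g_{j+1}$ to be $g_j$ on the first and the $L$-coordinate of $G$ on the second. These definitions agree on the overlap.

Put $C=\bigcap N_j$. The maps $g_j$ together define a continuous map $g$ on $Z\setminus C$. No connected subset of $N_{j+1}$ meets both $F_j$ and $F_j'$, so $C$ is totally disconnected.
\end{proof}

\subsection{Traps}

\begin{df}
Let $(z;D_1,\dots,D_m;B)$ be a blow-up datum.
\begin{itemize}
\item A \emph{$0$-trap} on $D_i$ is an open set $P\subseteq Z$ with $z\notin\ol P$, $\Fr P\subseteq D_i$ and $P\cap B\neq\emptyset$.
\item A \emph{$1$-trap} on $D_i$ consists of a map $\varphi$ from a closed disc $\Delta$ to $Z\setminus\{z\}$ with $\varphi(\partial\Delta)\subseteq B$, a compact set $C\subseteq D_i\setminus\{z\}$, and a map $g\colon Z\setminus C\to L$ such that $g\varphi|_{\partial\Delta}$ is not null-homotopic.
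\end{itemize}
A sequence of traps \emph{converges to $z$} if the corresponding sets $P$ or $\varphi(\Delta)$ do.
\end{df}

\begin{prop}\label{prop:traps}
Suppose that $Z$ is homeomorphic neither to $S^1$ nor to $S^2$. Let $z\in Z$ be generic, and let $J_1,\dots,J_m\subseteq Z$ be arcs which start at $z$ and are otherwise disjoint. Then there is a blow-up datum $(z;D_1,\dots,D_m;B)$ with a sequence of traps on each $D_i$ converging to $z$. Under assumption (a), all these traps can be taken to be $0$-traps.
\end{prop}

\begin{proof}
By Lemma \ref{lm:exceptional}, every dendrite in $Z$ has empty interior.

For each $i$, choose distinct points $y_{i,n}\in J_i\setminus\{z\}$ converging to $z$. Choose connected open neighbourhoods $W_{i,n}$ of these points whose closures are pairwise disjoint and miss the arcs other than $J_i$. We require that $W_{i,n}$ lies in the ball in $Z$ about $y_{i,n}$ of radius $\rho(y_{i,n},z)/2$. Under assumption (b), we also require that its loops are null-homotopic in this ball.

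Fix $i$ and $n$. Let $O$ be a component of the non-empty open set $W_{i,n}\setminus J_i$, and apply Lemma \ref{lm:alternative} to it. If alternative (i) holds, put $C=\Fr P$ and $O'=O$. Otherwise we are under assumption (b), and we have a curve $\ell$. In that case take $C$ and $g$ from Lemma \ref{lm:link}, and put $O'=O\setminus\ell$. The set $C$ is non-empty, in the first case because $Z$ is connected, and in the second because $\ell$ is null-homotopic in $Z$. Since $O'$ is connected, Lemma \ref{lm:dendrite} gives a dendrite $T$ with $C\subseteq T\subseteq O'$.

Follow an arc in $W_{i,n}$ from a point of $O$ until it first meets $J_i$. A terminal piece of this arc lies in $O'$, apart from its last point. Joining this piece to $T$ inside $O'$, we find an arc which meets $T$ only at one end, meets $J_i$ only at the other end, and otherwise lies in $O'$. Let $T_{i,n}$ be the union of this arc with $T$. It is a dendrite in $W_{i,n}$ which meets $J_i$ in exactly one point.

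In the first case, let $B_{i,n}$ consist of one point of the non-empty set $P\setminus T_{i,n}$. In the second case, let $B_{i,n}=\ell$. Now put
$$D_i=J_i\cup\bigcup_nT_{i,n},\qquad B=\{z\}\cup\bigcup_{i,n}B_{i,n}.$$
The dendrites $T_{i,n}$ are pairwise disjoint and converge to $z$. So $D_i$ is a dendrite with end point $z$, and we have a blow-up datum. Each set $P$ is a $0$-trap. Each curve $\ell$, together with $C$, $g$ and a null-homotopy in the chosen ball, gives a $1$-trap. These traps converge to $z$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

We first show that traps destroy tameness.

\begin{lm}\label{lm:wild}
Let $Z$ be as in Theorem A, and let $\pi\colon\wh Z\to Z$ be given by Theorem \ref{thm:blowup}. Suppose that one of the data used, $(z;D_1,\dots,D_m;B)$, has a sequence of $k$-traps on $D_i$ converging to $z$, where $k\in\{0,1\}$. Then no point of height $s\in(0,1)$ on the $i$th leg of $\pi^{-1}(z)$ is $k$-tame in $\wh Z$.
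\end{lm}

\begin{proof}
Let $f$ and $\wh f$ be the maps associated with this datum. Let $p$ be a point as in the statement, and put $a=\wh f(p)$. Let $U\subseteq\wh Z$ be the set of points which $\wh f$ does not send to the tip of the $i$th leg. It is an open neighbourhood of $p$, and by (f1) it misses $\pi^{-1}(D_i\setminus\{z\})$. Let $V\subseteq U$ be any neighbourhood of $p$. By Theorem \ref{thm:blowup}.3, it contains $\pi^{-1}(x)$ whenever $x\in Z\setminus\{z\}$ is close enough to $z$ and $f(x)$ is close enough to $a$.

Suppose that $k=0$, and let $P$ be a trap close to $z$. Join a point of $P\cap B$ to $\Fr P$ by an arc in $\ol P$. Along this arc $f$ passes from the centre to the tip of the $i$th leg. So $f(x)=a$ for some $x\in P$, and $\pi^{-1}(P)$ meets $V$. Since $U$ misses $\pi^{-1}(\Fr P)$, the set $\pi^{-1}(P)\cap U$ is closed and open in $U$. It does not contain $p$. Hence $V$ is disconnected, and $p$ is not $0$-tame.

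Suppose that $k=1$, and let $(\varphi,C,g)$ be a trap close to $z$. The map $g\pi$ is defined on all of $U$. We show that it does not lift on $V$.

Let $u_i$ be the function from the proof of Proposition \ref{prop:f}. Then $u_i\varphi$ vanishes on $\partial\Delta$ and equals $1$ on $\varphi^{-1}(C)$. Approximate $u_i\varphi$ closely by a smooth function, and take a regular value close to $s$. Let $S$ be the component of the corresponding sublevel set which contains $\partial\Delta$. This is a disc with finitely many holes. It misses $\varphi^{-1}(C)$, and $f\varphi$ is close to $a$ on its inner boundary circles.

The map $g\varphi$ is defined on $S$ and is not null-homotopic on $\partial\Delta$. So it is not null-homotopic on some inner boundary circle $c$. Thus $g$ does not lift on $X=\varphi(c)$. By Lemma \ref{lm:tame}.1, the map $g\pi$ does not lift on $\pi^{-1}(X)\subseteq V$. Hence $p$ is not $1$-tame.
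\end{proof}

In the next two proofs, fix one of the assumptions (a), (b) which $Z$ satisfies. Call a point \emph{wild} if it is not $0$-tame in case (a), and if it is not $1$-tame in case (b). Homeomorphisms preserve wild points, and $Z$ has none.

\medskip\noindent
{\bf Proof of Theorem A}

Condition (3) implies both (1) and (2), by Fact \ref{fact:PD} applied to a subgroup of finite index. Condition (2) implies (3) by Lemma \ref{lm:exceptional}.

It remains to show that (1) fails if (2) does. By Lemma \ref{lm:generic} there is a generic point $z\in Z$. Choose an arc in $Z$ starting at $z$, apply Proposition \ref{prop:traps} with $m=1$, and let $\wh Z$ be the $\EZ$-boundary given by Theorem \ref{thm:blowup}. Infinitely many of the traps are of the same type, and in case (a) all are $0$-traps. By Lemma \ref{lm:wild}, the space $\wh Z$ has wild points. So it is not homeomorphic to $Z$. \qed

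\medskip\noindent
{\bf Proof of Theorem B}

Since $Z$ has no local cut points, it is not a circle and no finite set separates it. By Fact \ref{fact:arcs}, each point of $Z$ is the starting point of any finite number of otherwise disjoint arcs. By Lemma \ref{lm:generic}, we can choose generic points $z_3,z_4,\dots$ in distinct orbits. Proposition \ref{prop:traps} gives a blow-up datum at $z_m$ with $m$ dendrites, each carrying a sequence of traps converging to $z_m$.

For a non-empty set $T\subseteq\{3,4,\dots\}$, let $Z_T$ be the $\EZ$-boundary obtained from the data with $m\in T$. We show that the topology of $Z_T$ determines $T$.

Call an embedded star in $Z_T$ \emph{wild} if all but finitely many of its points are wild. By Lemma \ref{lm:wild} and equivariance, each nontrivial fibre of $Z_T\to Z$ is a wild star. Conversely, Lemma \ref{lm:tame}.2 shows that all wild points lie in the countably many nontrivial fibres. A wild star is therefore covered by countably many fibres, and by Fact \ref{fact:Sierp} it lies in one of them.

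So the maximal wild stars in $Z_T$ are exactly the nontrivial fibres, and $T$ is the set of their numbers of legs. Distinct sets $T$ thus give non-homeomorphic boundaries. \qed

\medskip\noindent
{\bf Proof of Corollary C}

The Gromov boundary of a one-ended hyperbolic group is an $\EZ$-boundary \cite{BM}, and it is locally connected \cite{BM,Sw}. Under either hypothesis of part 1 it is separated by a closed totally disconnected set. If $\dim\partial\Gamma=1$, take the frontier of a suitable small open set. In the case of a splitting, take the limit set of the edge group.

So there is a non-empty open set $P$ with totally disconnected frontier and with $\ol P\neq\partial\Gamma$. The pairs of fixed points of loxodromic elements are dense in $\partial\Gamma\times\partial\Gamma$. Hence, by north--south dynamics, each non-empty open set contains a translate of $P$. Thus assumption (a) holds.

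The sphere $S^2$ does not satisfy (a), and Poincar\'e duality groups of dimension $2$ are surface groups \cite{EL}. The first assertion now follows from Theorem A. The Menger curve and the Sierpiński carpet have no local cut points, so the second follows from Theorem B.

In part 2, the visual compactification of the universal cover is an $\EZ$-structure with boundary $S^{n-1}$, and Theorems A and B apply. \qed

\section{Final remarks and questions}\label{sec:final}

The proofs show which properties of the boundary are lost. In case (a), unless $Z$ is a circle, the group has an $\EZ$-boundary which is not locally connected. So the local connectedness of Gromov boundaries does not extend to $\EZ$-boundaries for any of the groups in Corollary C.1, apart from virtual surface groups. Likewise, for $n\geqslant4$ each group in Corollary C.2 has an $\EZ$-boundary which is not an ANR.

For virtually torsion-free one-ended groups, two cases of the question from \cite{KS} lie beyond our results. The first is that of groups without a locally connected $\EZ$-boundary. Theorem \ref{thm:blowup} still applies to them, but the dendrites of Section \ref{sec:dendrites} need not exist, and wild points are present from the start.

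\begin{oprob}
If a one-ended group has a unique $\EZ$-boundary, must this boundary be locally connected?
\end{oprob}

The second is that of locally connected boundaries satisfying neither (a) nor (b). The simplest example is the Pontryagin sphere, that is, the tree of tori. Its small non-separating circles are not null-homotopic, so they do not give traps.

\begin{oprob}
If the Pontryagin sphere is an $\EZ$-boundary of a group, is it the only one?
\end{oprob}

\end{document}
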